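\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}\def\DD{\mathbb{D}}\def\FF{\mathbb{F}}\def\Aff{\mathbb{A}}
\def\cx{\mathcal{X}}\def\co{\mathcal{O}}\def\ch{\mathcal{H}}
\def\cm{\mathcal{M}}\def\cn{\mathcal{N}}\def\ci{\mathcal{I}}
\def\gr{\mathrm{Gr}}\def\sp{\mathtt{sp}}\def\Sp{\mathrm{Sp}}
\def\pha{\mathrm{ph}}\def\van{\mathrm{van}}\def\lm{\mathrm{lim}}
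\def\LO{\mathrm{L}\Omega}\def\DB{\underline{\Omega}}
\def\RG{\mathrm{R}\Gamma}\def\DR{\mathrm{DR}}\def\Ch{\mathrm{SS}}
\def\Tss{T^{\mathrm{ss}}}

\begin{document}

\title[Degenerations with arbitrary singular fiber]{Degenerations with arbitrary singular fiber:\\ vanishing cohomology and derived de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Laza showed that the vanishing cohomology of a degeneration with smooth total space and $k$-log-canonical special fiber lies in $F^{k+1}$. We remove the hypothesis on the fiber. In every degree and for every $k$, the dimension of the vanishing cohomology modulo $F^{k+1}$ equals an invariant of the fiber, defined by its derived de Rham complex. For an arbitrary total space, the equality becomes an inequality. We deduce closed formulas for the Hodge numbers of the general fiber and of the phantom cohomology. We also show that, for smooth total spaces, a fiber with connected singular locus determines the limiting mixed Hodge structure, up to rescaling the parameter.
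\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

How much of the limiting mixed Hodge structure (LMHS) of a degeneration can be read off from its singular fiber? The known answers assume that the singularities are mild, and conclude that the cohomology of the fiber agrees with the limit in a range of the Hodge filtration. The model is the theorem of Kerr and Laza \cite[Thm.~B]{KL2}, \cite[Thm.~1.6]{KL3}: if the total space is smooth and the fiber is $k$-log-canonical, then specialization is an isomorphism on $\gr_F^p$ for $p\le k$. In this paper we allow any fiber, even a non-reduced one, and any $k$. We compute the exact amount by which that theorem fails, and then show that the fiber, regarded as a scheme, determines all the Hodge-theoretic numerical invariants of the limit.

\subsection*{Set-up and statement of results}
Except in \S\ref{S5}, we consider
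\begin{equation}\label{setup}
f\colon\cx\to S,\quad\text{flat and projective of pure relative dimension $n$,}
\end{equation}
where $S$ is a smooth connected complex algebraic curve with a point $0$ and a local parameter $t$ at $0$. We write $X_0$ for the scheme-theoretic fiber over $0$, and $X_t$ for a general fiber. Put $H^j_\lm:=\HH^j(X_0,\psi_t\QQ_\cx)$ and $H^j_\van:=\HH^j(X_0,\phi_t\QQ_\cx)$. There are exact sequences of mixed Hodge structures (MHS)
\begin{equation}\label{vc}
0\to H^j_\pha\to H^j(X_0)\overset{\sp}{\to}H^j_\lm\to H^j_\van\to H^{j+1}_\pha\to0,
\end{equation}
where $H^j_\pha:=\ker(\sp)$ is the \emph{phantom cohomology}. The monodromy is $T=\Tss e^N$. For a MHS $H$ we set
\[
h_{\le k}(H):=\dim H_\CC/F^{k+1},
\]
which is additive in exact sequences.

For a projective scheme $X$, let $\LO^{\le k}_X$ be Illusie's derived de Rham complex modulo the $(k+1)$-st step of its Hodge filtration. It is an iterated extension of the complexes $\wedge^pL_X[-p]$, $0\le p\le k$, where $L_X$ is the cotangent complex. Define
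\begin{equation}\label{defdelta}
d^j_k(X):=\dim\HH^j(X,\LO_X^{\le k}),\qquad \delta^j_k(X):=d^j_k(X)-h_{\le k}(H^j(X)).
\end{equation}
We call $\delta^j_k(X)$ the \emph{defect}. It is nonnegative. It vanishes if $X$ is a $k$-Du Bois local complete intersection (lci), and for hypersurface singularities $k$-Du Bois is the same as $k$-log-canonical \cite{MOPW,JKSY}. For any lci it is computed by the explicit complex \eqref{model} below.

\begin{thmx}[cf.~Proposition \ref{p2}, Theorem \ref{t3}]\label{tA}
Let $f$ be as in \eqref{setup}, with no condition on $X_0$, and let $j\in\mathbb{Z}$ and $k\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item \textup{[smooth total space]} If $\cx$ is smooth, then
\[
\sum_{p\le k}\dim\gr_F^pH^j_\van=\delta^j_k(X_0).
\]
In particular, $\sp$ is an isomorphism on $\gr^p_F$ for all $p\le k$, in all degrees, if and only if $\delta^*_k(X_0)=0$.
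\item \textup{[arbitrary total space]} In general,
\[
\sum_{p\le k}\dim\gr_F^pH^j_\van\le\delta^j_k(X_0)-\delta^j_k(X_t).
\]
Equality holds if the total space $\cx$ is a $k$-Du Bois lci.
\end{enumerate}
\end{thmx}

\noindent Equality in (ii) also holds when $X_0$ has isolated lci singularities and $k\le n$. For other isolated singularities, (ii) bounds the Hodge numbers of the Milnor fibers by Du Bois invariants (Proposition \ref{p4}).

Knowing $H^*_\van$ does not by itself tell us how it is divided between $H^*_\lm$ and $H^*_\pha$ in \eqref{vc}. This question is addressed in \cite[Thms.~C, D]{KL2} for one Hodge component at a log-canonical point, and for nodes. Theorem \ref{tA} settles it numerically for all singularities.

\begin{corx}[cf.~\S\ref{S3.1}]\label{cB}
Assume $\cx$ is smooth, and write $d^j_k=d^j_k(X_0)$, with $d^j_{-1}=0$. For $p,q\ge0$ and $j=p+q$,
\begin{align*}
h^{p,q}(H^j_\pha)&=d^{j-1}_n-d^{j-1}_{p-1}-d^{j-1}_{q-1},\\
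h^{p,q}(X_t)&=\big(d^j_p+d^j_q-d^j_n\big)+\big(d^{j-1}_{p-1}+d^{j-1}_{q-1}-d^{j-1}_n\big).
\end{align*}
\end{corx}

\noindent So $X_0$ determines the Hodge numbers of $X_t$. One would like it to determine the weights, the monodromy, and ultimately the LMHS itself. It does, and the numerical statement holds over bases of any dimension.

\begin{thmx}[cf.~\S\ref{S5}]\label{tC}
Let $f\colon\cx\to S$ and $f'\colon\cx'\to S'$ be flat projective morphisms of smooth varieties, over bases of any positive dimensions. Suppose that their fibers over $0\in S$ and $0\in S'$ are isomorphic to the same scheme $X_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item For each $j$, the LMHS of $f$ and $f'$ along arcs through $0$ with general tangent vector, together with $\Tss$ and $N$, are two fibers of one admissible variation of MHS over a connected base. Hence the corresponding eigenspaces of $\Tss$ have the same Hodge--Deligne numbers, and the smooth fibers of $f$ and $f'$ have the same Hodge numbers.
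\item If $S$ and $S'$ are curves and $\mathrm{sing}(X_0)$ is connected, then after multiplying the parameter on $S'$ by a constant, the two LMHS are isomorphic as rational MHS, compatibly with $T$.
\end{enumerate}
\end{thmx}

\noindent Neither the equality in Theorem \ref{tA} nor Theorem \ref{tC} extends to arbitrary total spaces. We give counterexamples with lci special fiber and smooth general fiber in \S\ref{S6}.

\begin{rem}[\emph{Earlier work on specialization}]
For $k$-Du Bois lci fibers, Friedman and Laza \cite{FL1} proved that the Hodge numbers with $p\le k$ are constant in families, extending \cite{DJ,DB}. That $\sp$ is then an isomorphism modulo $F^{k+1}$ was shown by Acu\~na and Kerr \cite[Thm.~3]{AK}, and independently by S.~G.~Park (see the remarks following that theorem). This isomorphism is a special case of Theorem \ref{tA}(ii) with $\delta^*_k(X_0)=0$. Ning \cite{Ni} has extended the theorem of Friedman and Laza to strict $k$-Du Bois fibers that are not lci, and reports related work of Chen, Dirks and Olano; see Remark \ref{rNing}. All these results assume a higher Du Bois condition on the fiber. For arbitrary hypersurface fibers, the Hirzebruch--Milnor class formula of \cite{CMSS} corresponds to the alternating sum of Theorem \ref{tA}(i) over $j$.
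\end{rem}

\begin{rem}[\emph{Sources of the methods}]
The proof of the inequality develops the argument of Du Bois and Jarraud \cite{DJ}. Extending a phantom class over the total space is a step in the proof of \cite[Thm.~3]{AK}. The equality rests on Saito's theory, on a theorem of Musta\c{t}\u{a} and Popa \cite{MP}, and on a duality in the style of \cite{HL}. Behind Theorem \ref{tC} is the principle that vanishing cycles are intrinsic to a critical or singular locus, which is familiar from \cite{BBDJS,Ki,Sc}. Our proof applies Verdier specialization \cite{Ve} to the diagonal embedding, as in the comparison of normal cones in \cite{BF}.
\end{rem}

\subsection*{Structure of the paper}
In \S\ref{S1} we collect the properties of the defect. In \S\ref{S2} we show that phantom classes produce torsion in relative derived de Rham cohomology, which gives the inequality. In \S\ref{S3} we count all the torsion when the total space is mildly singular, and obtain the equality and Corollary \ref{cB}. Isolated singularities are treated in \S\ref{S4}. The proof of Theorem \ref{tC} in \S\ref{S5} is independent of the preceding sections, and \S\ref{S6} contains the counterexamples.

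\subsection*{Synopsis of results on Hodge modules}
We use Saito's algebraic mixed Hodge modules and their functors \cite{Sa1,Sa2}. Filtered $\mathcal D$-modules are left modules, normalized so that $F_{-p}=F^p$ on a variation of MHS. Morphisms of mixed Hodge modules are strict for $F$. The following three facts are used in \S\ref{S3}.
\begin{enumerate}[label=\textbf{(H\arabic*)},leftmargin=1.3cm]
\item Let $q\colon Y=\PP^m\times S\to S$ be the projection, and let $(\cm,F)$ underlie a mixed Hodge module on $Y$. The filtered direct image is strict, so
\[
F_l\,\ch^aq_+\cm=R^aq_*\big[F_l\cm\to\Omega^1_{Y/S}\otimes F_{l+1}\cm\to\cdots\to\Omega^m_{Y/S}\otimes F_{l+m}\cm\big],
\]
with the complex placed in degrees $-m,\dots,0$.
\item For $\imath\colon\{0\}\hookrightarrow S$ and a MHS $H$, the module underlying $\imath_*H$ is $H_\CC[\partial_t]$, with $F_l=\bigoplus_{b\ge0}(F^{b+1-l}H_\CC)\,\partial_t^b$. Thus the kernel of $t$ on $F_l$ is $F^{1-l}H_\CC$.
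\item Let $i\colon Z\hookrightarrow Y$ be a reduced lci of codimension $r\ge 1$ in a smooth variety, with ideal $\ci$. The local cohomology $\cm=\ch^r_Z(\co_Y)$ underlies $i_*i^!\QQ_Y[\dim Y+r]$, and $F_{-1}\cm=0$. Let $O_l\cm$ be the subsheaf annihilated by $\ci^{l+1}$. Then $Z$ is $k$-Du Bois if and only if $F_l\cm=O_l\cm$ for all $l\le k$ \cite[Thm.~F]{MP}.
\end{enumerate}
Here an lci $Z$ is \emph{$k$-Du Bois} if $\Omega^p_Z\to\DB^p_Z$ is a quasi-isomorphism for $p\le k$, where $\DB^p_Z$ are the shifted graded pieces of the Du Bois complex. A smooth variety is $k$-Du Bois for every $k$.

\section{The defect of a singular scheme}\label{S1}

We begin by comparing the derived de Rham complex with the Du Bois complex. Let $X$ be a separated scheme of finite type over $\CC$. Write $\DB_X^\bullet$ for the Du Bois complex of $X_{\mathrm{red}}$, and $\DB_X^{\le k}:=\DB_X^\bullet/F^{k+1}$. Pullback to a smooth proper hypercover gives a commutative square
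\begin{equation}\label{square}
\begin{array}{ccc}
\widehat{\LO}_X&\overset{\simeq}{\longrightarrow}&\DB^\bullet_X\\
\downarrow&&\downarrow\\
\LO_X^{\le k}&\overset{\pi}{\longrightarrow}&\DB_X^{\le k},
\end{array}
\end{equation}
where $\widehat{\LO}_X$ is the Hodge-completed derived de Rham complex. By Bhatt \cite[Cor.~4.27]{Bh} and Hartshorne \cite{Ha}, $\widehat{\LO}_X$ computes the singular cohomology of every open subset of $X$, functorially. This is why the top arrow is a quasi-isomorphism. It also provides maps
\[
c_X\colon H^j(X,\CC)\to\HH^j(X,\LO_X^{\le k})
\]
that commute with pullback. Put $\mathcal D_k:=\mathrm{Cone}(\pi)[-1]$.

\begin{lem}\label{l1}
Let $X$ be projective.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item We have $\ker(c_X)\subseteq F^{k+1}H^j(X,\CC)$ and $\delta^j_k(X)=\dim\HH^j(X,\mathcal D_k)$.
\item If $X$ is a $k$-Du Bois lci, or if $k=0$ and $X$ is Du Bois, then $\mathcal D_k=0$.
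\end{enumerate}
\end{lem}

\begin{proof}
By \cite{DB}, $\HH^j(X,\DB_X^{\le k})=H^j(X,\CC)/F^{k+1}$, and by \eqref{square} the map $\pi\circ c_X$ is the projection onto this quotient. This gives the inclusion. It also shows that $\pi$ is surjective on hypercohomology in every degree, which gives the formula in (i).

For (ii), the case $k=0$ is the definition. If $X$ is a reduced lci, then $\wedge^pL_X$ is locally a complex of vector bundles in degrees $[-p,0]$, exact in negative degrees on the smooth locus. If $X$ is $k$-Du Bois, its singular locus has codimension at least $2k+1$ \cite{MP}. Since $X$ is Cohen--Macaulay, the acyclicity lemma gives $\wedge^pL_X\simeq\Omega^p_X$ for $p\le k$. So $\pi$ is a quasi-isomorphism on graded pieces.
\end{proof}

We also need the relative complex $\LO^{\le k}_{\cx/S}$, with graded pieces $\wedge^pL_{\cx/S}[-p]$. These are bounded above with coherent cohomology. Since $f$ is flat, their derived restriction to a fiber $X_s$ is $\wedge^pL_{X_s}[-p]$. Suppose that $\cx$ is regularly embedded, with ideal $\ci$, in a smooth $S$-scheme $Y$. Then Illusie's comparison theorem \cite[Ch.~VIII, \S2.2.2]{Il} takes the form
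\begin{equation}\label{model}
\LO^{\le k}_{\cx/S}\simeq\big[\co_Y/\ci^{k+1}\overset{d}{\to}\Omega^1_{Y/S}\otimes\co_Y/\ci^k\overset{d}{\to}\cdots\overset{d}{\to}\Omega^k_{Y/S}\otimes\co_Y/\ci\big]
\end{equation}
in characteristic zero, with the right side in degrees $0,\dots,k$. The same holds with $S$ replaced by a point.

\section{Phantom classes and torsion}\label{S2}

In this section $f$ is any morphism as in \eqref{setup}, and $k$ is fixed. After shrinking $S$, we may assume that $S=\mathrm{Spec}\,R$ and that $t$ generates the ideal of $0$. The $R$-modules
\[
P^j:=\HH^j(\cx,\LO^{\le k}_{\cx/S})
\]
are finitely generated. Set
\[
\tau^j:=\dim_\CC\ker(t\colon P^j\to P^j),\qquad e^j:=\tau^j-h_{\le k}(H^j_\pha).
\]
The next statement contains the inequality of Theorem \ref{tA}(ii), and identifies its error term.

\begin{prop}\label{p2}
For every $j$ we have $e^j\ge0$, and
\begin{equation}\label{master}
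\delta^j_k(X_0)-\delta^j_k(X_t)=h_{\le k}(H^j_\van)+e^j+e^{j+1}.
\end{equation}
\end{prop}

\begin{proof}
For a closed point $s\in S$ with ideal $\mathfrak m_s$, derived base change gives an exact sequence
\begin{equation}\label{uc}
0\to P^j/\mathfrak m_sP^j\to\HH^j(X_s,\LO_{X_s}^{\le k})\to\mathrm{Tor}^R_1(P^{j+1},R/\mathfrak m_s)\to0.
\end{equation}
The module $P^j$ is the direct sum of a projective module and its torsion submodule $P^j_{\mathrm{tors}}$, and $\dim P^j_{\mathrm{tors}}/tP^j_{\mathrm{tors}}=\tau^j$. Comparing \eqref{uc} at $0$ and at a general point, we get
\begin{equation}\label{jump}
d^j_k(X_0)=d^j_k(X_t)+\tau^j+\tau^{j+1}.
\end{equation}
Over a punctured neighborhood of $0$, the groups $H^j(X_t)$ form an admissible variation of MHS with limit $H^j_\lm$. Hence $h_{\le k}(H^j_\lm)=h_{\le k}(H^j(X_t))$, and \eqref{vc} gives
\[
h_{\le k}(H^j(X_0))=h_{\le k}(H^j(X_t))-h_{\le k}(H^j_\van)+h_{\le k}(H^j_\pha)+h_{\le k}(H^{j+1}_\pha).
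\]
Subtracting this from \eqref{jump} yields \eqref{master}.

To prove $e^j\ge0$, let $\alpha\in H^j_\pha\otimes\CC$. It is an element of the stalk of $R^jf_*\CC$ at $0$ whose restriction to nearby points is zero. So it extends to a global section supported at $0$. Constructible sheaves on the affine curve $S$ have no cohomology in degrees $\ge2$. By the Leray spectral sequence, this section therefore comes from a class $\tilde\alpha\in H^j(\cx,\CC)$. By construction $\tilde\alpha|_{X_0}=\alpha$, and $\tilde\alpha|_{X_s}=0$ for $s\ne0$.

Let $\beta\in P^j$ be the image of $c_\cx(\tilde\alpha)$ under $\LO^{\le k}_\cx\to\LO^{\le k}_{\cx/S}$. Its image in the middle term of \eqref{uc} is $c_{X_s}(\tilde\alpha|_{X_s})$. Thus $\beta\in\mathfrak m_sP^j$ for all $s\neq0$, which forces $\beta\in P^j_{\mathrm{tors}}$. Taking $s=0$, we see that $c_{X_0}(\alpha)$ lies in the image of $P^j_{\mathrm{tors}}/tP^j_{\mathrm{tors}}$. By Lemma \ref{l1}(i),
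\[
\tau^j\ge\dim c_{X_0}(H^j_\pha\otimes\CC)\ge h_{\le k}(H^j_\pha).\qedhere
\]
\end{proof}

Together with \eqref{vc}, this gives a criterion that can be applied one degree at a time.

\begin{cor}
If $\delta^i_k(X_0)=\delta^i_k(X_t)$ for $i=j-1$ and $i=j$, then $\sp\colon\gr_F^pH^j(X_0)\to\gr_F^pH^j_\lm$ is an isomorphism for $p\le k$. The hypothesis holds whenever $\delta^{j-1}_k(X_0)=\delta^j_k(X_0)=0$.
\end{cor}

\begin{rem}\label{rNing}
Suppose that the K\"ahler differentials $\Omega^p_{\cx/S}$ are flat over $S$ for $p\le k$. Then \eqref{uc} holds for the ordinary truncated de Rham complex, through which $\pi$ factors. So Proposition \ref{p2} also holds, with the same proof, for the defect defined by $\Omega^{\le k}$. Ning \cite{Ni} proves this flatness near a strict $k$-Du Bois fiber, and for such a fiber this second defect is zero. We do not claim that $\delta^*_k$ itself vanishes for such fibers when they are not lci and $k\ge1$.
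\end{rem}

\section{Smooth and $k$-Du Bois total spaces}\label{S3}

We now show that the error terms vanish if the total space is mildly singular. The idea is that the complex \eqref{model} is dual to one step of the Hodge filtration on a Gauss--Manin system, whose torsion can be computed by Hodge theory.

\begin{thm}\label{t3}
If $\cx$ is a $k$-Du Bois lci, then $e^j=0$ for all $j$.
\end{thm}

\noindent With Proposition \ref{p2} this completes Theorem \ref{tA}(ii). If $\cx$ is smooth, it applies for every $k$, and $\delta^j_k(X_t)=0$ because $X_t$ is smooth. This gives Theorem \ref{tA}(i), whose last assertion follows from \eqref{vc}.

\begin{proof}[Proof of Theorem \ref{t3}]
Choose an embedding $i\colon\cx\hookrightarrow Y=\PP^m\times S$ over $S$, with ideal $\ci$ and codimension $r=m-n\ge1$. Let $\cm=\ch^r_\cx(\co_Y)$, and let $\DR(\cm)=\Omega^{m+\bullet}_{Y/S}\otimes\cm$ be its relative de Rham complex, in degrees $-m,\dots,0$. Write $A^\bullet$ for the right side of \eqref{model}. Define a subcomplex $B^\bullet\subseteq\DR(\cm)$ by
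\[
B^{-l}:=\Omega^{m-l}_{Y/S}\otimes O_{k-l}\cm\qquad(0\le l\le k),
\]
the other terms being zero.

\smallskip
\underline{Step 1}: \emph{Duality}. We claim that
\begin{equation}\label{dual}
\RG(Y,A^\bullet)\simeq\mathrm{RHom}_R\big(\RG(Y,B^\bullet),R\big)[-n].
\end{equation}
The wedge product $\Omega^\bullet_{Y/S}\otimes_RB^\bullet\to\DR(\cm)$ is a morphism of complexes. It vanishes on $\ci^{k+1-p}\Omega^p_{Y/S}\otimes B^{-l}$, where nonpositive powers of $\ci$ mean $\co_Y$. Indeed, for $l\ge p$ the ideal $\ci^{k+1-p}$ annihilates $O_{k-l}\cm$, and for $l<p$ the form degree exceeds $m$. So we obtain a pairing $A^\bullet\otimes_RB^\bullet\to\DR(\cm)$. Since $\cm\simeq \mathrm R\underline\Gamma_\cx(\co_Y)[r]$, forgetting supports and taking the trace on $\PP^m$ gives
\[
\RG(Y,\DR(\cm))\to\RG(Y,\Omega^\bullet_{Y/S})[m+r]\to R[r-m]=R[-n].
\]
Together these define a map from the left side of \eqref{dual} to the right side.

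The terms $A^p$ and $B^{-l}$ pair to zero for $l<p$. Hence the map respects the finite filtrations induced by the stupid filtrations of $A^\bullet$ and $B^\bullet$. On the $p$-th graded piece it is given, up to sign, by the $\co_Y$-bilinear pairing $A^p\otimes B^{-p}\to\omega_{Y/S}\otimes\cm$, followed by the trace.

For $l\ge0$, the sheaf $\co_Y/\ci^{l+1}$ is an iterated extension of locally free $\co_\cx$-modules, so it is Cohen--Macaulay of codimension $r$. Therefore
\[
\mathrm R\ch om(\co_Y/\ci^{l+1},\co_Y)[r]\simeq\ch om(\co_Y/\ci^{l+1},\cm)=O_l\cm.
\]
Thus the pairing identifies $B^{-p}$ with $\mathrm R\ch om(A^p,\omega_{Y/S})[r]$. The graded map is then an isomorphism by Serre duality on $\PP^m_R$, and \eqref{dual} follows.

Put $a=n+1-j$. By \eqref{dual}, the torsion submodule of $P^j$ is $\mathrm{Ext}^1_R(\HH^a(Y,B^\bullet),R)$. Hence
\begin{equation}\label{tau}
\tau^j=\dim\ker\big(t\colon\HH^a(Y,B^\bullet)\to\HH^a(Y,B^\bullet)\big).
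\end{equation}

\smallskip
\underline{Step 2}: \emph{Passage to Hodge modules}. The $\mathcal D$-module $\cm$ underlies
\[
i_*i^!\QQ_Y[m+1+r]\cong i_*\DD(\QQ_\cx[n+1])(-m-1).
\]
Set $K^j:={}^p\ch^j(f_*\QQ_\cx)$. Duality commutes with proper direct image, so $\ch^aq_+\cm$ underlies the mixed Hodge module
\[
\cn:=\DD(K^j)(-m-1).
\]
By \textbf{(H3)} we may replace $O_{k-l}\cm$ by $F_{k-l}\cm$ in the definition of $B^\bullet$. This is the only use of the $k$-Du Bois hypothesis. Then \textbf{(H1)} gives
\[
\HH^a(Y,B^\bullet)=\Gamma(S,F_{k-m}\cn).
\]
A section of $\cn$ killed by $t$ lies in the largest $\mathcal D$-submodule supported at $0$. That submodule underlies the mixed Hodge submodule $\imath_*H^0\imath^!\cn$, whose Hodge filtration is induced from $\cn$ by strictness. So \eqref{tau} and \textbf{(H2)} yield
\[
\tau^j=\dim F^{m+1-k}H^0\imath^!\cn.
\]
Now $H^0\imath^!\cn=(H^0\imath^*K^j)^\vee(-m-1)$, and $F^{-k}(H^\vee)=(H/F^{k+1})^\vee$ for any MHS $H$. Therefore
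\[
\tau^j=h_{\le k}(H^0\imath^*K^j).
\]

\smallskip
\underline{Step 3}: \emph{Identification with phantom cohomology}. The stalks of a perverse sheaf on a curve lie in degrees $-1$ and $0$. So there is an exact sequence of MHS
\[
0\to H^0\imath^*K^j\to H^j(X_0)\to H^{-1}\imath^*K^{j+1}\to0.
\]
The last term injects into $H^{-1}\psi_tK^{j+1}=H^j_\lm$, because $\phi_tK^{j+1}$ is concentrated in degree $-1$. The composite $H^j(X_0)\to H^j_\lm$ is $\sp$. Hence $H^0\imath^*K^j=H^j_\pha$, and $e^j=0$.
\end{proof}

\subsection{Hodge numbers of the general fiber and of the phantom cohomology}\label{S3.1}

When $\cx$ is smooth, the terms of \eqref{jump} can be separated by their weights.

\begin{proof}[Proof of Corollary \ref{cB}]
The module $K^j$ is pure of weight $j$, so it decomposes by strict support. Hence $H^j_\pha=H^0\imath^*K^j$ is pure of weight $j$, as in \cite{KL1}. By \eqref{jump} and Theorem \ref{t3},
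\[
d^j_k=h_{\le k}\big(H^j(X_t)\oplus H^j_\pha\big)+h_{\le k}(H^{j+1}_\pha)\qquad(k\ge-1).
\]
The two Hodge structures on the right have weights $j$ and $j+1$, and their types lie in $[0,n]^2$. For any Hodge structure $H$ of weight $w$ with such types, Hodge symmetry gives
\[
h_{\le a}(H)+h_{\le b}(H)-h_{\le n}(H)=\begin{cases}h^{a,b}(H)&\text{if }a+b=w,\\0&\text{if }a+b=w-1,\\-h^{a+1,b+1}(H)&\text{if }a+b=w-2.\end{cases}
\]
For $p+q=j$ it follows that
\[
d^{j-1}_{p-1}+d^{j-1}_{q-1}-d^{j-1}_n=-h^{p,q}(H^j_\pha),\qquad d^j_p+d^j_q-d^j_n=h^{p,q}(X_t)+h^{p,q}(H^j_\pha).\qedhere
\]
\end{proof}

\begin{example}
Let $X_0$ be a connected curve with $\nu$ nodes and $c$ components. Let $g$ be the sum of the genera of the normalized components, and $b=\nu-c+1$. Then $d^1_0=g+b$. Analytically, $\LO^{\le1}_{X_0}=[\co_{X_0}\to\Omega^1_{X_0}]$ has $\ch^0=\CC$, while $\ch^1$ is spanned by $x\,dy$ at each node $xy=0$. So $\delta^1_1=\nu$, as Theorem \ref{tA} predicts, and $d^1_1=2g+b+\nu$. Corollary \ref{cB} returns $h^{1,1}(H^2_\pha)=d^1_1-2d^1_0=c-1$.
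\end{example}

\section{Isolated singularities}\label{S4}

Suppose now that $X_0$ is reduced, of dimension $n\ge1$, with isolated singularities, and allow $\cx$ to be arbitrary. Then $\mathcal D_k$ has finite support. By Lemma \ref{l1}, the defect is a sum of local terms:
\[
\delta^j_k(X_0)=\sum_{x\in\mathrm{sing}(X_0)}\dim\ch^j(\mathcal D_k)_x.
\]
Recall Steenbrink's \emph{Du Bois invariants} $b^{p,q}(x)=\dim\ch^q(\DB^p_{X_0})_x$, defined for $q\ge1$ \cite{St}.

\begin{prop}\label{p4}
\textup{(i)} For $j\ge k+2$,
\[
h_{\le k}(H^j_\van)\le\sum_x\sum_{p\le k}b^{p,\,j-1-p}(x).
\]
\textup{(ii)} If $X_0$ is lci and $k\le n$, then equality holds in Theorem \ref{tA}\textup{(ii)} for all $j$. In particular, for any smoothing, the total number of spectral numbers less than $k+1$, in the normalization of \cite{KL2}, is $\delta^n_k(X_0)$.
\end{prop}

\begin{proof}
(i) The complex $\LO^{\le k}_{X_0}$ has no cohomology sheaves in degrees $>k$. For $j\ge k+2$ we therefore have $\ch^j(\mathcal D_k)\cong\ch^{j-1}(\DB^{\le k}_{X_0})$. Bound the latter by its graded pieces and apply Proposition \ref{p2}.

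(ii) It is enough to show that $\ch^j(\mathcal D_k)=0$ for $j\ne n$. For then \eqref{master} gives $e^j=e^{j+1}=0$ for all $j\neq n$, and so every $e^j$ vanishes.

Let $j>n$. We have $\ch^q(\DB^p_{X_0})=0$ for $p+q>n$ \cite{GNPP}, so $\ch^{j-1}(\DB^\bullet_{X_0})\to\ch^{j-1}(\DB^{\le k}_{X_0})$ is surjective. By \eqref{square}, $\pi$ is surjective on $\ch^{j-1}$. Also $\ch^j(\LO^{\le k}_{X_0})=0$, since $j>k$. Hence $\ch^j(\mathcal D_k)=0$.

Let $j<n$. The local cohomology groups $\HH^q_x(\wedge^pL_{X_0})$ vanish for $p+q<n$, because $X_0$ is Cohen--Macaulay and $\wedge^pL_{X_0}$ is perfect of amplitude $[-p,0]$. The groups $\HH^q_x(\DB^p_{X_0})$ vanish in the same range. This is the lci case of the description of local cohomological dimension by the depth of the $\DB^p$ in \cite{MP}. Thus both $\LO^{\le k}_{X_0}$ and $\DB^{\le k}_{X_0}$ have no local cohomology at $x$ in degrees $<n$, and $\ch^j(\mathcal D_k)_x=\HH^j_x(\mathcal D_k)=0$.
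\end{proof}

\begin{rem}
For smoothings, the extreme cases of (ii) are classical: see \cite{St} for $k=0$, and Greuel's formula for the Milnor number \cite{Gr} for $k=n$. Relations between Du Bois invariants and the Hodge numbers of the Milnor fiber of an isolated lci singularity are established in \cite{St,FL2}. Part (i) has no lci hypothesis.
\end{rem}

\section{The limit as an invariant of the singular fiber}\label{S5}

This section proves Theorem \ref{tC}. The two families need not lie in a common deformation of $X_0$. We construct instead the complex of Hodge modules that such a deformation would produce on the sum of the two tangent spaces.

For a closed subscheme $Z$ of a smooth variety $Y$, with ideal $\ci$, let
\[
D_Z(Y):=\mathrm{Spec}_Y\,\co_Y[t,t^{-1}\ci]\overset{t}{\longrightarrow}\Aff^1
\]
be the deformation to the normal cone. Over $t\ne0$ it is $Y\times\mathbb G_m$. The \emph{Verdier specialization} $\psi_t\QQ_{D_Z(Y)}$ is a shifted mixed Hodge module on the normal cone, with operators $\Tss$ and $N$. It is monodromic, that is, its cohomology sheaves are locally constant on the $\mathbb G_m$-orbits \cite{Ve}, \cite[\S2.30]{Sa2}.

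Put $V=T_0S$ and $V'=T_0S'$. By flatness, $D_{X_0}(\cx)=\cx\times_SD_0(S)$, and the normal cone of $X_0$ in $\cx$ is $X_0\times V$. Write $\Sp_f$ for the specialization on this cone, and define $\Sp_{f'}$ on $X_0\times V'$ in the same way.

Let $v\in V$ lie outside the tangent cone at $0$ of the discriminant of $f$. Near $v$, the projective morphism $D_{X_0}(\cx)\to D_0(S)$ is smooth away from the smooth divisor $V=\{t=0\}$. Since $\psi_t$ commutes with proper direct image,
\begin{equation}\label{lmhs}
\HH^j(X_0\times\{v\},\Sp_f)\ \text{ is the LMHS of $f$ along an arc with tangent vector $v$.}
\end{equation}
When $S$ is a curve, this holds for every $v\ne0$.

Embed $X_0$ diagonally in $\cx\times\cx'$. Since $X_0$ is lci, the embedding is regular. Let $E$ be its normal bundle.

\begin{lem}\label{l5}
The projections induce surjections of vector bundles $a\colon E\to X_0\times V$ and $b\colon E\to X_0\times V'$, and $\ker(b)$ is the image of $T_\cx|_{X_0}$ in $E$. There is an isomorphism $a^*\Sp_f\cong b^*\Sp_{f'}$ compatible with $\Tss$ and $N$.
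\end{lem}

\begin{proof}
Near a point of $X_0$, choose functions $y_1,\dots,y_l$ that define an \'etale map $\cx\times\cx'\to\Aff^l\times\cx'$ over $\cx'$. Since $X_0\to\cx'$ is a closed immersion, we may subtract functions on $\cx'$ so that the $y_i$ vanish on $X_0$. Then $X_0$ is locally the preimage of $\{0\}\times X_0$. So $D_{X_0}(\cx\times\cx')$ is locally \'etale over $\Aff^l\times D_{X_0}(\cx')$, with coordinates $y_i/t$ on the first factor.

Thus $D_{X_0}(\cx\times\cx')\to D_{X_0}(\cx')$ is smooth. Its restriction to $t=0$ is $b$, whose kernel is spanned by the $\partial/\partial y_i$. The same argument applies to the other projection. Since $\psi_t$ commutes with smooth pullback, both $a^*\Sp_f$ and $b^*\Sp_{f'}$ are identified with $\psi_t\QQ_{D_{X_0}(\cx\times\cx')}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
\underline{Step 1}: \emph{An interpolating complex}. For $e\in E$ lying over $x\in X_0$, and $v\in V$, define
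\begin{align*}
\mu&\colon E\times V\to X_0\times V,&\mu(e,v)&=(x,v+a(e)),\\
\rho&\colon E\times V\to X_0\times V\times V',&\rho(e,v)&=(x,v,b(e)).
\end{align*}
Set $G:=\rho_*\mu^*\Sp_f$, a complex of mixed Hodge modules with operators $\Tss$ and $N$. The map $\rho$ is a Zariski-locally trivial bundle of affine spaces, so $\rho_*\rho^*\cong\mathrm{id}$. The same holds for $b$.

Over an affine open subset of $X_0$, choose linear sections $\sigma$ of $a$ and $\sigma'$ of $b$. Put
\[
\ell(x,v,v')=(x,\,v+a\sigma'_x(v')),\qquad\ell'(x,v,v')=(x,\,v'+b\sigma_x(v)),\qquad\theta(e,v)=e+\sigma_x(v).
\]
Then $\mu=a\theta$ and $b\theta=\ell'\rho$. By Lemma \ref{l5}, over this open set
\[
\mu^*\Sp_f=\theta^*a^*\Sp_f\cong\theta^*b^*\Sp_{f'}=\rho^*\ell'^*\Sp_{f'}.
\]
It follows that the counit
\begin{equation}\label{counit}
\rho^*G\to\mu^*\Sp_f
\end{equation}
is an isomorphism locally, hence globally, and that $G\cong\ell'^*\Sp_{f'}$ locally. Pulling \eqref{counit} back along the local section $(x,v,v')\mapsto(\sigma'_x(v'),v)$ of $\rho$ gives a second description. Thus
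\begin{equation}\label{shear}
\ell^*\Sp_f\cong G\cong\ell'^*\Sp_{f'}\qquad\text{locally on }X_0.
\end{equation}

Restricting \eqref{counit} to $\{e=0\}$ gives $G|_{v'=0}\cong\Sp_f$. Restricting it to $\{v=0\}$ gives $b^*(G|_{v=0})\cong a^*\Sp_f\cong b^*\Sp_{f'}$, to which we apply $b_*$. So there are global isomorphisms
\begin{equation}\label{axes}
G|_{v'=0}\cong\Sp_f,\qquad G|_{v=0}\cong\Sp_{f'},
\end{equation}
compatible with $\Tss$ and $N$.

\smallskip
\underline{Step 2}: \emph{Singular support}. Let $K$ be the direct image of $G$ on $V\times V'$. We write cotangent vectors of $V\times V'$ as $(\eta,\eta')$, and claim that
\begin{equation}\label{ss}
\text{for }(\eta,\eta')\in\Ch(K):\qquad\eta=0\iff\eta'=0.
\end{equation}
Embed $X_0$ in a projective space $\PP$, and locally extend the matrix $\gamma(x)=a\sigma'_x$ to an open subset of $\PP$. Then $\ell$ extends to a submersion. If a covector on $\PP\times V$ has $V$-component $\eta$, its pullback by $\ell$ has $V$-component $\eta$ and $V'$-component $\eta\circ\gamma(x)$. By \eqref{shear} and \cite[Prop.~5.4.5]{KS}, every covector of $\Ch(G)$ is such a pullback of a covector of $\Ch(\Sp_f)$. So $\eta=0$ implies $\eta'=0$ on $\Ch(G)$. The converse follows in the same way from $\ell'$. Since $\PP$ is compact, every $(\eta,\eta')\in\Ch(K)$ comes from a covector $(0,\eta,\eta')\in\Ch(G)$ \cite[Prop.~5.4.4]{KS}. This proves \eqref{ss}.

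Let $U\subseteq V\times V'$ be the Zariski open set over which $\Ch(K)$ contains no nonzero covector. On $U$ the cohomology sheaves of $K$ are local systems, so they underlie admissible variations of MHS \cite[Thm.~3.27]{Sa2}. Choose a Whitney stratification adapted to $K$ in which $V\times0$ is a union of strata. Then $\Ch(K)$ is contained in the union of the conormal bundles of the strata. At a general point of $V\times0$, every covector of $\Ch(K)$ therefore has $\eta=0$, and is zero by \eqref{ss}. Hence $U$ meets $V\times0$, and by symmetry it meets $0\times V'$.

By proper base change, \eqref{axes} and \eqref{lmhs}, the fibers of $\ch^j(K)|_U$ at general points $(v,0)$ and $(0,v')$ are the two LMHS. The operators $\Tss$ and $N$ act on this variation, and $U$ is connected. This proves (i).

\smallskip
\underline{Step 3}: \emph{One-parameter families}. Now let $S$ and $S'$ be curves, and use the parameters to identify $V$ and $V'$ with $\CC$. The set $Z=\mathrm{sing}(X_0)$ is the locus in $X_0$ where $df=0$. For $x\in Z$, the kernel of $b_x$ is the image of $T_x\cx$, on which $a_x$ is $df_x=0$. Hence $a_x=\gamma(x)b_x$, where $\gamma(x)$ is nonzero and independent of $\sigma'$. So $\gamma$ is a global regular function on the reduced projective scheme $Z$. Since $Z$ is connected, $\gamma|_Z$ is a constant $c\ne0$. (If $Z$ is empty, take $c=1$.)

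We claim that the line $\Lambda=\{v+cv'=1\}$ lies in $U$. Consider a covector of $\Ch(\Sp_f)$ at a point $(x,w)$. Its $V$-component is zero if $w\ne0$, because $\Sp_f$ is monodromic. It is also zero if $x\notin Z$, because there $D_{X_0}(\cx)\to\Aff^1$ is smooth and $\Sp_f$ is the constant sheaf on $X_0\times V$. For $(v,v')\in\Lambda$, the point $\ell(x,v,v')$ is always of one of these two kinds, since $w=1$ when $x\in Z$. The computation in Step 2 now gives $\eta=\eta'=0$ on $\Ch(K)$ over $\Lambda$, as claimed.

By the theorem of the fixed part \cite{SZ}, an admissible variation of MHS on $\Lambda\cong\Aff^1$ is constant. Parallel transport from $(1,0)$ to $(0,1/c)$ is thus an isomorphism of MHS commuting with $\Tss$ and $N$. This proves (ii).
\end{proof}

\begin{rem}
The connectedness in (ii) cannot be dropped. For a smoothing of an irreducible curve with several nodes, with local equations $xy=c_it$, the extension data of the LMHS depend in the well-known way on the ratios $c_i/c_j$.
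\end{rem}

\section{Two degenerations with singular total space}\label{S6}

We finish by showing that some hypothesis on the total space is needed. In the first example the inequality of Theorem \ref{tA}(ii) is strict for $k=1$, although $\cx$ has only a rational hypersurface singularity.

\begin{example}
Let $C_t$ be the plane cubic $y^2=x^3+t$, and let $X_t=C_t\times C_t$. The total space has one singular point, $y_1^2-x_1^3=y_2^2-x_2^3$. Its minimal spectral number is $5/3$, so it is rational but not $1$-Du Bois.

We have $\chi(\Omega^1_{C_0})=0$, and $\Omega^1_{C_0}$ has torsion of length $2$. So $h^1(\Omega^1_{C_0})\ge2$, and the K\"unneth formula gives $h^2(\Omega^1_{X_0})\ge4$ and $h^2(\co_{X_0})=1$. Since $X_0$ is a reduced lci, $L_{X_0}\simeq\Omega^1_{X_0}$, and
\[
\HH^3(X_0,\LO^{\le1}_{X_0})=\mathrm{coker}\{H^2(\co_{X_0})\to H^2(\Omega^1_{X_0})\}
\]
has dimension at least $3$. As $X_0$ is homeomorphic to $\PP^1\times\PP^1$, we have $H^3(X_0)=0$ and $H^4_\pha=0$. Hence $H^3_\van\cong H^3_\lm$, and
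\[
h_{\le1}(H^3_\van)=h^{1,2}(X_t)=2<3\le\delta^3_1(X_0).
\]
\end{example}

In the second example, a threefold with hypersurface singularities has two smoothings with different Hodge numbers. So for arbitrary total spaces, no formula in terms of $X_0$ alone can exist.

\begin{example}
Let $\mathcal F\to\Aff^1$ be the standard family of ruled surfaces with special fiber $\FF_2$ and other fibers $\PP^1\times\PP^1$. Let $\Sigma\subset\FF_2$ be the negative section. The line bundle $\co(\Sigma-K_{\FF_2})$ extends to $\mathcal F$, with bidegree $(1,3)$ on the general fiber. Choose a section that cuts out a smooth curve on the general fiber, and divide it by the largest possible power of $t$. This gives a flat family of curves $\mathcal C\subset\mathcal F$, with $C_t\cong\PP^1$ and $C_0\in|\Sigma-K_{\FF_2}|$.

The same linear system contains the disjoint union of $\Sigma$ and a smooth anticanonical curve. Joining this divisor to $C_0$ by a pencil gives a second flat family $\mathcal C'\subset\FF_2\times\Aff^1$ with special fiber $C_0$. Its general fiber is the disjoint union of $\PP^1$ and an elliptic curve.

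Blow up $\mathcal C\times\{\infty\}$ in $\mathcal F\times\PP^1$, and $\mathcal C'\times\{\infty\}$ in $\FF_2\times\Aff^1\times\PP^1$. The centers are flat families of regular embeddings, so the blow-ups are flat and commute with restriction to fibers. Both families have special fiber $X_0=\mathrm{Bl}_{C_0\times\{\infty\}}(\FF_2\times\PP^1)$. Its singularities have the form $uw=g(x,y)$, where $g$ is a local equation of $C_0$. The general fibers are smooth connected threefolds, with $(h^{1,1},h^{2,1})$ equal to $(4,0)$ in the first family and $(5,1)$ in the second.
\end{example}

\end{document}
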